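\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Supernumerary supersymmetry of pp-waves on the Coulomb branch}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We study pp-waves on M2, D3 and M5-branes whose harmonic function has no assumed symmetry and may depend on $x^+$. Apart from the constant and single-centre cases, they preserve between 8 and 16 supercharges, and any enhancement makes them independent of $x^+$ in suitable coordinates. We construct an infinite-dimensional family of enhanced waves from a biharmonic function. For waves sourced by moving branes the family is complete, and the number of supercharges is exactly 8, 10, 12 or 16. Special cases are non-abelian pp-waves of the maximal gauged supergravities in $D=4,5,7$, and fully localised half-supersymmetric branes in the maximally supersymmetric pp-waves.

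\section{Introduction}

For special fluxes and profiles, pp-waves admit supernumerary Killing spinors in addition to the standard ones \cite{clp}. The extreme examples are the maximally supersymmetric waves of M-theory and type IIB \cite{kg,bfhp}. On an AdS background the standard fraction is $\frac14$, and it can be enhanced in the minimal gauged supergravities \cite{kl}.

Kerimo \cite{kerimo} placed charged waves on the Coulomb-branch domain walls of \cite{cglp}, in the $U(1)^3$ and $U(1)^4$ theories in $D=5$ and $D=4$. With a projection ansatz for the spinor, that paper found a finite-parameter family with enhanced supersymmetry, necessarily independent of $x^+$. It reported that there is no enhancement in $D=7$.

Null and half-supersymmetric solutions of the abelian ${\cal N}=2$ theories were later classified in $D=5$ \cite{gs}, as was the null class in $D=4$ \cite{kz}. Recently Hyun, Song and Kim \cite{hsk} allowed the scalars to depend on $x^+$ in the $SO(4)\times SO(4)$ invariant sector in $D=4$, and found enhancement only for locally static solutions. All these results concern truncations with finitely many fields. In ten and eleven dimensions, Donos and Gauntlett \cite{dg} gave $x^+$-independent waves on D3 and M2-branes with a general harmonic function. Extra Killing spinors of related scale-invariant solutions were studied in \cite{dg2}.

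In this paper we work in ten and eleven dimensions, allow any $x^+$-dependent harmonic function $Z$, and impose no projection on the spinor. Let $N$ be the number of real Killing spinors. Our results are the following.
\begin{enumerate}
\item If $Z$ is neither constant nor single-centred, then $8\le N\le16$. If moreover $N>8$, the whole background is independent of $x^+$ in suitable coordinates.
\item Every harmonic function carries, locally, rotating waves with $N\ge10$. They are given in closed form by a biharmonic function.
\item For waves sourced by a distribution of moving branes, these and the static solutions are the only ones with $N>8$, and we determine $N$ exactly.
\item An ellipsoidal $Z$ gives non-abelian waves of the $SO(8)$, $SO(6)$ and $SO(5)$ gauged supergravities. The enhanced $U(1)^4$ and $U(1)^3$ waves of \cite{kerimo} are the abelian members. Contrary to \cite{kerimo}, enhancement also occurs in $D=7$.
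\item The family contains localised M2, D3 and M5-branes with $N=16$ in the maximally supersymmetric pp-waves. These branes are known as probes \cite{probe}, but the supersymmetric solutions built for them in \cite{bmz,mr} are smeared.
\end{enumerate}
The classification is local and refers to the ansatz (\ref{ansatz}) below. The Romans and Freedman-Schwarz models, also studied in \cite{kerimo}, are not treated.

The five results are derived in sections 2 to 6 respectively.

\section{PP-waves in ten and eleven dimensions}

We treat the three branes together. Let $p$ be the worldvolume dimension and $n=q+2$ the transverse dimension, so that $(p,q)=(3,6),(4,4),(6,3)$ for M2, D3 and M5. With $\nu=p/q$ we have
\begin{equation}
\frac1p+\frac1q=\frac12\,,\qquad p=2+2\nu\,.
\end{equation}
Let $F$ be the $(p+1)$-form field strength. For M5 it is the dual of the 4-form, and for D3 the 5-form is $F+*F$. In each case the Killing spinor equation is
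\begin{equation}
\cD_M\epsilon\equiv\Big[\nabla_M-\kappa\Big(\frac1{2p}\,\iota_MF-\frac1{2q}\,e_M\wedge F\Big)\Big]\epsilon=0\,,\label{kse}
\end{equation}
where forms act by Clifford multiplication. Up to a conventional sign, $\kappa=1$ in $D=11$ and $\kappa={\rm i}$ in type IIB. The IIB dilatino variation vanishes identically.

\subsection{The solution}

We write $u=x^+$ and $v=-2x^-$, and take
\begin{align}
ds^2&=Z^{-2/p}\big[2du\,(dv-C)+H\,du^2+dz_a^2\big]+Z^{2/q}dy_i^2\,,\nonumber\\
F&=d\big[Z^{-1}du\wedge(dv-C)\wedge d^{p-2}z\big]\,,\label{ansatz}
\end{align}
with $Z=Z(u,y)>0$, $C=C_i(u,y)dy_i$ and $H=H(u,z,y)$. This is the brane analogue of the chiral null model \cite{cnm}. Its $u$-independent D3 and M2 versions appear in \cite{dg}. A dot denotes $\del_u$, the symbol $\nabla$ now denotes the flat gradient in $y$, and
\begin{equation}
\Omega_{ij}=\del_iC_j-\del_jC_i\,,\qquad E_i=\dot C_i+\tfrac12\del_iH\,.
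\end{equation}
With the $z$ indices suppressed, the non-zero components of the flux density are $\sqrt{-g}F^{iuv}=\del_iZ$ and $\sqrt{-g}F^{ijv}=\Omega_{ij}$. The Chern-Simons term vanishes, so the form field equations are
\begin{equation}
\nabla^2Z=0\,,\qquad \del_i\Omega_{ij}=\del_j\dot Z\,.\label{maxwell}
\end{equation}

Putting $C_i=ZU_i$, we can also write the ansatz as
\begin{align}
ds^2&=Z^{-2/p}\big[2du\,dv+(H-ZU^2)du^2+dz^2\big]+Z^{2/q}(dy-U du)^2\,,\nonumber\\
F&=\big[dZ^{-1}\wedge du\wedge dv+du\wedge d(U\cdot dy)\big]\wedge d^{p-2}z\,.\label{ansatzU}
\end{align}
A gradient in $U$ drops out of $F$. The form of the ansatz is therefore preserved by the following changes of coordinates:
\begin{itemize}
\item[(a)] $v\to v+\Lambda(u,y)$, under which $C_i\to C_i-\del_i\Lambda$ and $H\to H+2\dot\Lambda$;
\item[(b)] $y\to y+y_0(u)$;
\item[(c)] $z\to z+z_0(u)$ and $v\to v-\dot z_0\cdot z$;
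\item[(d)] $du=\rho^2d\tilde u$, $z=\rho\tilde z$, $y=\rho^{-\nu}\tilde y$ and $v=\tilde v-\frac12\rho\dot\rho\,\tilde z^2$, with $\rho=\rho(u)$ and $\tilde Z=\rho^{-p}Z$.
\end{itemize}

\subsection{Standard supersymmetry}

We use the vielbein
\begin{equation}
(e^+,e^-,e^a)=Z^{-1/p}\big(du,\ dv-C+\tfrac12H du,\ dz_a\big)\,,\qquad e^i=Z^{1/q}dy_i\,,
\end{equation}
with $\eta_{+-}=1$ and dual vector fields $\hat e_M$. Define
\begin{equation}
h_M=\hat e_M(\ln Z)\,,\quad w_{ij}=Z^{\frac1p-1}\Omega_{ij}\,,\quad b_i=Z^{-\frac1q}E_i\,,\quad b_a=\tfrac12Z^{\frac1p}\del_aH\,.
\end{equation}
The non-zero components of the spin connection are
\begin{align}
&\omega_{+-}=\tfrac1ph_+e^+\,,\quad \omega_{+a}=\tfrac1ph_+e^a+b_ae^+\,,\quad \omega_{-i}=-\tfrac1ph_ie^+\,,\quad\omega_{ai}=-\tfrac1ph_ie^a\,,\nonumber\\
&\omega_{+i}=b_ie^+-\tfrac1ph_ie^--\tfrac1qh_+e^i-\tfrac12w_{ij}e^j\,,\quad \omega_{ij}=\tfrac1q(h_je^i-h_ie^j)+\tfrac12w_{ij}e^+\,.
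\end{align}

We write $\slashed h=h_i\Gamma_i$, $\slashed z=z_a\Gamma_a$, $\slashed w=\frac12w_{ij}\Gamma_{ij}$, and so on. Let $\sigma=\Gamma^{+-}$ and $P=\kappa\,\sigma\prod_a\Gamma_a$. These matrices commute and square to one, and $\sigma\Gamma^+=\Gamma^+=-\Gamma^+\sigma$. The matrix $P$ commutes with a product of two worldvolume or two transverse gamma matrices, and anticommutes with a product of one of each. Substituting in (\ref{kse}) gives
\begin{align}
\cD_-&=\hat e_--\tfrac1{2p}\Gamma^+\Theta\,,\qquad \cD_a=\hat e_a-\tfrac1{2p}\Gamma_a\Theta\,,\nonumber\\
\cD_i&=\hat e_i+\tfrac1{2p}h_iP-\tfrac1{2q}h_i(1-P)+\tfrac1{2q}\Gamma_i\Theta-\tfrac14w_{ij}\Gamma_j\Gamma^+(1-P)\,,\nonumber\\
\cD_+&=\hat e_++\tfrac1{2p}h_+\sigma-\tfrac1{2p}\Gamma^-\slashed h(1-P)+\tfrac12\Gamma^+(b_a\Gamma_a+b_i\Gamma_i)\nonumber\\
&\qquad+\slashed w\big(\tfrac14-\tfrac1{2p}\sigma P-\tfrac1{2q}P\big)\,,\label{D}
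\end{align}
where $\Theta=\slashed h(1-P)+h_+\Gamma^+-\slashed w\,\Gamma^+P$.

For all $Z$, $C$ and $H$ there are eight standard solutions $\epsilon=Z^{-1/(2p)}\alpha$, where $\alpha$ is constant, $P\alpha=\alpha$ and $\Gamma^+\alpha=0$.

When the form field equations hold, every Killing spinor obeys ${\cal E}_{MN}\Gamma^N\epsilon=0$, where ${\cal E}_{MN}=0$ is the Einstein equation \cite{gp}. The standard spinors then leave only ${\cal E}_{++}=0$, which reads
\begin{equation}
\del_iE_i+\tfrac12Z\,\del_a\del_aH+\ddot Z=0\,.\label{einstein}
\end{equation}
This equation is also automatic if some Killing spinor has $\Gamma^+\epsilon\ne0$.

\subsection{Supernumerary supersymmetry}

We work on a connected coordinate patch. We assume that at no value of $u$ is $Z$ constant in $y$ or of the single-centre form $Q|y-y_0|^{-q}$. Under this assumption, if two $y$-independent spinors satisfy
\begin{equation}
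(\slashed\del\ln Z)\,(\theta_0-\slashed y\,\theta)=q\,\theta\,,\label{lemma}
\end{equation}
then $\theta=\theta_0=0$. To see this, suppose that $\theta\neq0$. Then $\nabla Z\ne0$, and multiplying by $\slashed\del\ln Z$ gives $\theta_0=\slashed y_0\theta$ with $y_0=y+q\nabla\ln Z/|\nabla\ln Z|^2$. Clifford multiplication of a non-zero spinor by Euclidean vectors is injective, so $y_0$ is constant. Hence $Z=Q|y-y_0|^{-q}$, which is excluded. Thus $\theta=0$, and then $\theta_0=0$ because $Z$ is not constant.

Write an arbitrary Killing spinor as $\epsilon=Z^{-1/(2p)}(\epsilon_1+Z^{1/2}\epsilon_2)$, with $P\epsilon_1=\epsilon_1$ and $P\epsilon_2=-\epsilon_2$. Put $\chi=\Gamma^+\epsilon_1$ and $\eta=\Gamma^+\epsilon_2$. We multiply the $-$, $a$ and $i$ equations by $\Gamma^+$ and separate the eigenspaces of $P$. This shows that $\chi$ and $\eta$ are independent of $v$, and that
\begin{equation}
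\del_i\chi=0\,,\qquad\del_a\chi=\tfrac1p\Gamma_a\theta\,,\qquad\del_i\eta=-\tfrac1q\Gamma_i\theta\,,\qquad\theta\equiv(\slashed\del\ln Z)\,\eta\,.
\end{equation}
By the first two equations $\theta$ is independent of $y$. The third gives $q\eta=\theta_0-\slashed y\theta$, and we arrive at (\ref{lemma}). Therefore $\eta=0$ and $\chi=\chi(u)$.

We may now write
\begin{equation}
\epsilon=Z^{-1/(2p)}\big(\hat\alpha+\tfrac12\Gamma^-\chi+Z^{1/2}\gamma\big)\,,\label{spinor}
\end{equation}
where $\Gamma^+$ annihilates $\hat\alpha$, $\chi$ and $\gamma$, and $P\hat\alpha=\hat\alpha$, $P\gamma=-\gamma$. The spinor $\chi$ lies in the real eight-dimensional space $\cS=\Gamma^+\ker(P-1)$. We have $\Theta\epsilon=Z^{1/(2p)}\Xi$ with $Z\Xi=2\slashed\del Z\,\gamma+(\dot Z-\slashed\Omega)\chi$. The $-$, $a$ and $i$ equations become
\begin{equation}
\del_v\epsilon=\del_a\gamma=\del_i\hat\alpha=0\,,\qquad\del_a\hat\alpha=\tfrac1{2p}\Gamma_a\Xi\,,\qquad\del_i\gamma=-\tfrac1{2q}\Gamma_i\Xi\,,
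\end{equation}
and $\Gamma^+\cD_+\epsilon=0$ becomes $\Xi=p\dot\chi$. It follows that
\begin{equation}
\hat\alpha=\alpha(u)+\tfrac12\slashed z\dot\chi\,,\qquad\gamma=\lambda(u)-\tfrac\nu2\,\slashed y\dot\chi\,.\label{gamma}
\end{equation}
What remains is the relation $\Xi=p\dot\chi$ and the two $P$-components of the $\sigma=1$ part of $\cD_+\epsilon=0$:
\begin{align}
2\slashed\del Z\,\gamma+(\dot Z-\slashed\Omega)\chi&=pZ\dot\chi\,,\label{A}\\
2Z\dot\gamma+(\dot Z+\slashed\Omega)\gamma&=\slashed E\chi\,,\label{B}\\
2\slashed z\ddot\chi+4\dot\alpha&=\del_aH\,\Gamma_a\chi\,.\label{C}
\end{align}
Thus \emph{the Killing spinors are precisely the spinors (\ref{spinor}), (\ref{gamma}) that obey (\ref{A})--(\ref{C})}. These conditions are sufficient even without our assumption on $Z$.

Suppose that $\chi(u_0)=0$. At $u_0$, eq.~(\ref{A}) is then (\ref{lemma}) with $\theta=\dot\chi$ and $\theta_0=2\lambda/\nu$, so both spinors vanish there. Hence $\epsilon$ equals a standard Killing spinor at $u=u_0$, and therefore everywhere. The map $\epsilon\mapsto\chi(u_0)\in\cS$ thus has exactly the standard spinors as its kernel. We conclude that
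\begin{equation}
8\le N\le16\,,\label{bound}
\end{equation}
and that $\chi$ is nowhere zero for a supernumerary spinor.

\subsection{Dependence on $x^+$}

Let $\ip{\cdot}{\cdot}$ be the real part of the hermitian product, for which $\Gamma_a$ and $\Gamma_i$ are symmetric. As in \cite{gp} we consider the vector $\bar\epsilon\Gamma^M\epsilon$. Up to a common constant, its $u$ and $y_i$ components are
\begin{equation}
|\chi|^2\qquad\hbox{and}\qquad V_i=2\ip{\Gamma_i\chi}{\gamma}\,.
\end{equation}
Given a supernumerary spinor, we can therefore use (d) with $\rho=|\chi|$ to set $|\chi|=1$.

Differentiating (\ref{C}) gives $\del_i\del_aH=0$ and $\del_a\del_bH\,\Gamma_b\chi=2\Gamma_a\ddot\chi$. We pair the second equation with $\Gamma_c\chi$ and symmetrise in $a$ and $c$. This yields
\begin{equation}
\del_a\del_bH=-2m^2\delta_{ab}\,,\qquad\ddot\chi=-m^2\chi\,,\qquad m\equiv|\dot\chi|\,.
\end{equation}
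It follows by differentiation that $m$ and the antisymmetric matrix
\begin{equation}
R_{ij}=-\nu\ip{\chi}{\Gamma_{ij}\dot\chi}\label{R}
\end{equation}
are constant. We use (c) to remove the term of $H$ linear in $z$, so that $H=-m^2z^2+H_1(u,y)$. We use (b) to put the origin on an integral curve of $\del_u+V\cdot\nabla$, so that $V=Ry$.

Pairing (\ref{A}) with $\chi$ gives $\dot Z+V\cdot\nabla Z=0$. Next we pair (\ref{B}) with $\Gamma_i\chi$, use $[\Gamma_i,\slashed\Omega]=2\Omega_{ij}\Gamma_j$, and eliminate $\slashed\Omega\chi$ by (\ref{A}). We find
\begin{equation}
E_i=Z\big(2\ip{\Gamma_i\chi}{\dot\gamma}+p\ip{\Gamma_i\dot\chi}{\gamma}\big)-2|\gamma|^2\del_iZ+\Omega_{ij}V_j\,.
\end{equation}
Since $p=2+2\nu$, the bracket equals $\dot V_i-2\del_i|\gamma|^2$, and $\dot V_i=0$. Hence
\begin{equation}
E_i=\Omega_{ij}V_j-2\del_i\big(Z|\gamma|^2\big)\,.\label{E}
\end{equation}
Pairing (\ref{B}) with $\gamma$ now gives $(\del_u+V\cdot\nabla)(Z|\gamma|^2)=0$. In terms of the Lie derivative, (\ref{E}) reads
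\begin{equation}
(\dot C+{\cal L}_VC)_i=\del_i\big(V\cdot C-\tfrac12H_1-2Z|\gamma|^2\big)\,.
\end{equation}
The bracket on the right changes by $-(\del_u+V\cdot\nabla)\Lambda$ under (a), so it can be set to zero. Then
\begin{equation}
\dot C+{\cal L}_VC=0\,,\qquad H=-m^2z^2+2V\cdot C-4Z|\gamma|^2\,.\label{H}
\end{equation}
All of $Z$, $C$ and $H$ are now invariant under $\del_u+Ry\cdot\nabla$. Consequently, \emph{if $N>8$, the metric and the flux are independent of $x^+$ in the rotating coordinates $e^{-Ru}y$.}

\section{PP-waves from a biharmonic function}

\subsection{The solution}

Split $\R^n=W\oplus W^\perp$, where $W$ is spanned by the first $2k$ coordinate directions. Let $J$ be the complex structure on $W$ that takes the direction $2j-1$ to the direction $2j$, extended by zero on $W^\perp$. For $k=4$ we choose the orientation so that $\Gamma_{12\cdots8}=1$ on $\cS$. Let $m$ be a constant, and let $Z(y)$ and $\Psi(y)$ satisfy
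\begin{equation}
\nabla^2Z=0\,,\qquad\nabla^2\Psi=2\nu mZ\,,\qquad\del_\beta\Psi=\nu mZy_\beta\quad(\beta>2k)\,.\label{Psi}
\end{equation}
Our waves are
\begin{align}
ds^2&=Z^{-2/p}\Big[2du\,dv-\Big(m^2z^2+\frac{|\nabla\Psi|^2}{Z}\Big)du^2+dz^2\Big]+Z^{2/q}\Big(dy+\frac{J\nabla\Psi}{Z}\,du\Big)^2,\nonumber\\
F&=\Big[dZ^{-1}\wedge du\wedge dv+du\wedge d\Big(\nu mJy\cdot dy-\frac{J\nabla\Psi}{Z}\cdot dy\Big)\Big]\wedge d^{p-2}z\,.\label{wave}
\end{align}

Equations (\ref{Psi}) can be solved locally for every harmonic $Z$ invariant under $SO(W^\perp)$. The invariance lets us integrate the third equation. Then
\begin{equation}
\del_\beta(\nabla^2\Psi-2\nu mZ)=\nu m\,y_\beta\nabla^2Z=0\,,
\end{equation}
so the second equation reduces to a Poisson equation on $W$ for the function of integration. The invariance is an empty condition when $k=4,3,2$ for M2, D3 and M5 respectively. In those cases $Z$ is an arbitrary harmonic function.

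Replacing $y$ by $e^{-\nu mJu}y$ brings (\ref{wave}) to the form (\ref{ansatzU}). The functions $Z$ and $\Psi$ then rotate rigidly, so that $\dot Z=-\nu mJy\cdot\nabla Z$, and
\begin{equation}
C=JX\,,\quad H=-m^2z^2+2\nu m\,y\cdot X-\nu^2m^2Zy^2\,,\quad X\equiv\nu mZy-\nabla\Psi\,.\label{CH}
\end{equation}
By (\ref{Psi}) the vector $X$ lies in $W$ and is harmonic. Also $\nabla\cdot C=-\dot Z$. Hence (\ref{maxwell}) holds.

\subsection{Supersymmetry}

Let $I=\Gamma_{12}$, where numerical indices refer to $y$. We take $\alpha=\lambda=0$ and
\begin{equation}
\chi=e^{-muI}\chi_0\,,\qquad\Gamma_{12}\chi_0=\Gamma_{34}\chi_0=\cdots=\Gamma_{2k-1,2k}\chi_0\,,\label{proj}
\end{equation}
so that $\gamma=\frac12\nu m\,\slashed yI\chi$. The first two projections each halve $\cS$, and for $k=4$ the third follows from the chirality of $\cS$. There are therefore $8,4,2,2$ independent $\chi_0$ for $k=1,2,3,4$. The projections imply that
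\begin{equation}
(Jt)\cdot\Gamma\,\chi=\slashed t\,I\chi\qquad\hbox{for all }t\in W\,.\label{JI}
\end{equation}

Equation (\ref{C}) holds because $\ddot\chi=-m^2\chi$. For (\ref{A}) we note that $\slashed\Omega=\Gamma_i\del_i\slashed C+\dot Z$. Using (\ref{JI}) and then (\ref{Psi}), we obtain
\begin{equation}
(\dot Z-\slashed\Omega)\chi=-\Gamma_i\del_i\slashed X\,I\chi=-\nu m\big(\slashed\del Z\,\slashed y+qZ\big)I\chi\,.\label{Acheck}
\end{equation}
This is (\ref{A}), since $\nu q=p$.

The spinor $I\chi$ obeys the same projections, so (\ref{Acheck}) also applies to it. Commuting $\slashed\Omega$ through $\slashed y$, we find that the left side of (\ref{B}) is
\begin{equation}
\nu m\,(\dot Zy_i+\Omega_{ij}y_j)\Gamma_iI\chi-\nu^2m^2\big(Z\slashed y+\tfrac12\slashed y\,\slashed\del Z\,\slashed y\big)\chi\,.\label{Bcheck}
\end{equation}
The second bracket is Clifford multiplication by a vector. The vector in the first bracket lies in $W$, because (\ref{Psi}) gives
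\begin{equation}
\Omega_{\beta j}y_j=y\cdot J\del_\beta X=-\nu m\,y_\beta\;y\cdot J\nabla Z=-\dot Zy_\beta\,.
\end{equation}
By (\ref{JI}), the whole of (\ref{Bcheck}) is thus a vector acting on $\chi$. Equation (\ref{B}) is therefore equivalent to its pairings with $\Gamma_i\chi$. For $|\chi|=1$ these are (\ref{E}), which follows from (\ref{H}).

It remains to check (\ref{H}). By (\ref{JI}), $V$ is $\nu mJy$ plus an infinitesimal rotation of $W^\perp$, and $V=0$ if $m=0$. For $m\ne0$, rotations of $W^\perp$ preserve $\Psi$ by (\ref{Psi}), and hence also $Z$ and $C$. So $\dot C+{\cal L}_VC=0$. Moreover $V\cdot C=\nu m\,y\cdot X$ and $4|\gamma|^2=\nu^2m^2y^2$, so (\ref{H}) agrees with (\ref{CH}).

These Killing spinors have $\Gamma^+\epsilon\neq0$, so the Einstein equations hold. We have shown that \emph{(\ref{wave}) is an exact solution, with at least $16,12,10,10$ supercharges for $k=1,2,3,4$.}

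\section{PP-waves on distributions of branes}

\subsection{The solution}

Consider branes at positions $Y_s(u)$. The label $s$ runs over a compact set with at least two points, carrying a finite positive measure $dQ$ of full support. The profiles and their $u$-derivatives are continuous in $(s,u)$. At each $u$ we assume that the positions are distinct, and that they form a set of zero volume with connected complement. This covers finitely many stacks, as well as discs, balls and shells of codimension at least two.

As for multi-strand strings \cite{cnm}, we take
\begin{equation}
Z=\int dQ\,G_s\,,\qquad C=\int dQ\,G_s\,\dot Y_s\cdot dy\,,\qquad G_s=|y-Y_s(u)|^{-q}\,.\label{strands}
\end{equation}
These solve (\ref{maxwell}) for arbitrary profiles. Equation (\ref{einstein}) is solved by $H=\int dQ\,G_s\dot Y_s^2$ plus any solution of the homogeneous equation. We leave $H$ arbitrary. Since $G_s\,(y-Y_s)$ is a gradient, the transformations (b) and (d) preserve the form (\ref{strands}) up to (a).

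\subsection{Supersymmetry}

We use the identities $\slashed\del G_s(\slashed y-\slashed Y_s)=-qG_s$ and $\dot Z-\slashed\Omega=-\int dQ\,\slashed\del G_s\,\dot{\slashed Y}_s$. They turn (\ref{A}) into
\begin{equation}
\int dQ\;\slashed\del G_s\,\big[2\lambda-\nu\slashed Y_s\dot\chi-\dot{\slashed Y}_s\chi\big]=0\,.
\end{equation}
By analyticity in $y$, this holds everywhere off the branes. The left side is locally integrable on $\R^n$, so it vanishes as a distribution. Acting with $\slashed\del$ replaces $\slashed\del G_s$ by a multiple of $\delta(y-Y_s)$, so the bracket vanishes for every $s$. The same reasoning applied to $\nabla^2Z$ shows that $Z$ is not single-centred, so section 2.3 does apply.

Suppose that $N>8$. Choose a supernumerary spinor, set $|\chi|=1$, and put the origin on one of the branes. Every Killing spinor then has $\lambda=0$ and
\begin{equation}
\dot{\slashed Y}_s\chi=-\nu\slashed Y_s\dot\chi\,.\label{source}
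\end{equation}
For the chosen spinor, pairing with $\Gamma_i\chi$ gives $\dot Y_s=RY_s$. If $m=0$ the branes are at rest. If $m\neq0$, set $J=R/(\nu m)$. Then (\ref{source}) says that the vectors $t=Y_s$ obey the linear condition
\begin{equation}
m\,(Jt)\cdot\Gamma\,\chi=-\slashed t\dot\chi\,.\label{t}
\end{equation}

Let $t$ be a unit vector obeying (\ref{t}). Taking norms shows that $t'=Jt$ is a unit vector, and it is orthogonal to $t$. The condition can be written in the two equivalent forms
\begin{equation}
\dot\chi=-m\,\slashed t\,\slashed t'\chi\qquad\Longleftrightarrow\qquad m\,\slashed t\chi=\slashed t'\dot\chi\,.\label{equiv}
\end{equation}
Pairing the second form with $\Gamma_i\chi$ and using (\ref{R}) gives $Jt'=-t$. So $t'$ also obeys (\ref{t}). It follows that $J$ is a complex structure on the span $W$ of the vectors $Y_s$ and $JY_s$. This span is independent of $u$, because $Y_s=e^{\nu mJu}y_s$ for constant vectors $y_s$. Let $k=\dim_{\mathbb C}W$. The first form in (\ref{equiv}), applied to a unitary basis of $W$, is exactly (\ref{proj}).

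Any other Killing spinor obeys (\ref{source}) too, and hence obeys (\ref{t}) for $t=Y_s$ with the same $J$. The equivalence (\ref{equiv}) extends this to all of $W$. So it also satisfies (\ref{proj}), and $N\le16,12,10,10$ for $k=1,2,3,4$.

Finally, the fields (\ref{strands}) now coincide with those of section 3 for the choice, in the rotating coordinates,
\begin{equation}
\Psi=-\frac{\nu m}{q-2}\int dQ\,|y-y_s|^{2-q}\,,\qquad y_s\in W\,.\label{Psis}
\end{equation}
For $m=0$ they do so with $\Psi=0$ and $k=1$, with no restriction on the $y_s$. Equation (\ref{B}) fixes $\del_iH$, the $z$-dependence of $H$ was fixed in section 2.4, and a function of $u$ is removed by (a). So $H$ also coincides with (\ref{CH}), and the upper bounds are attained.

Hence \emph{a wave (\ref{strands}) has $N>8$ if and only if, up to the transformations (a)--(d), it is static or is the solution (\ref{wave}), (\ref{Psis}).} Table 1 gives the exact values of $N$.

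\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Configuration & Branes & $N$ & Fraction\\ \hline\hline
static & M2, D3, M5 & 16 & $1/2$\\ \hline
rotating, $k=1$ & M2, D3, M5 & 16 & $1/2$\\ \hline
rotating, $k=2$ & M2, D3, M5 & 12 & $3/8$\\ \hline
rotating, $k=3$ & M2, D3 & 10 & $5/16$\\ \hline
rotating, $k=4$ & M2 & 10 & $5/16$\\ \hline
all others & M2, D3, M5 & 8 & $1/4$\\ \hline
\end{tabular}\\[0.3cm]
{\small Table 1: Supersymmetry of the waves (\ref{strands}). Here $k$ is the complex dimension spanned by the relative positions of the branes.}
\end{center}

A distribution that only dilates cannot rotate, so enhancement forces it to be static in suitable coordinates. This agrees with the result of \cite{hsk} for a four-ball of M2-branes.

\section{PP-waves in four, five and seven dimensions}

We now consider $SO(n)$ gauged supergravity in $D=p+1$, with $g=1$. We keep the metric, the gauge field $A$ with curvature $F_{(2)}$, and the unimodular symmetric scalar matrix $T$. The omitted fields are sourced by $F_{(2)}\wedge F_{(2)}$, which will vanish. Such a configuration solves the field equations when its lift \cite{kk}
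\begin{align}
d\hat s^2&=\Delta^{2/p}ds_D^2+\Delta^{-2/q}\,D\mu^TT^{-1}D\mu\,,\nonumber\\
F&=-{\cal U}\,\epsilon_D-(T^{-1}{*DT})_{ij}\wedge\mu_jD\mu_i+\tfrac12(T^{-1}{*F_{(2)}}T^{-1})_{ij}\wedge D\mu_i\wedge D\mu_j\label{KK}
\end{align}
solves those in ten or eleven dimensions. Here $\mu^T\mu=1$, $D\mu=d\mu+A\mu$, $DT=dT+[A,T]$, $\Delta=\mu^TT\mu$ and ${\cal U}=2\mu^TT^2\mu-\Delta\,{\rm tr}\,T$. The signs refer to the convention $*\omega\wedge\omega=|\omega|^2\epsilon_D$.

\subsection{The solution}

Let $L$ be any real symmetric $n\times n$ matrix. Where $M=\xi+L$ is positive definite, we use the ellipsoidal coordinates and harmonic function of \cite{cglp},
\begin{equation}
y=M^{1/2}\mu\,,\qquad Z^{-1}=\Pi^{1/2}\,\mu^TM^{-1}\mu\,,\qquad\Pi=\det M\,.
\end{equation}
Let $\Psi$ depend on $\xi$ only, and put $\varphi=2\Pi^{1/2}\Psi'$. Differentiating $y^TM^{-1}y=1$ gives
\begin{equation}
\nabla\Psi=\varphi\,ZM^{-1}y\,,\qquad\nabla^2\Psi=2\varphi'Z\,.
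\end{equation}
For $\varphi=1$ the function $\Psi$ is harmonic, which confirms that $Z=y\cdot\nabla\Psi$ is harmonic. Equations (\ref{Psi}) are solved by
\begin{equation}
\varphi=\nu m\,\xi+\varphi_0\,,\qquad\hbox{provided that}\quad\nu mL=\varphi_0\ \hbox{ on }W^\perp\,.
\end{equation}
We claim that the resulting wave (\ref{wave}) is the lift of
\begin{align}
ds_D^2&=\Pi^{\frac1{\nu n}}\Big[-4dx^+dx^--\Big(m^2z^2+\frac{\varphi^2}{\Pi^{1/2}}\Big)(dx^+)^2+dz^2\Big]+\frac{d\xi^2}{4\,\Pi^{2/n}}\,,\nonumber\\
T&=\Pi^{1/n}M^{-1}\,,\qquad A=\cA\,dx^+\,,\qquad\cA=\varphi\,M^{-1/2}JM^{-1/2}\,.\label{nonab}
\end{align}

The metrics agree because $Z^{-1}=\Pi^{1/2-1/n}\Delta$, $\mu^TD\mu=0$ and
\begin{equation}
dy+Z^{-1}J\nabla\Psi\,du=M^{1/2}D\mu+\tfrac12M^{-1/2}\mu\,d\xi\,.
\end{equation}
For the flux we take $\epsilon_D=\frac12\Pi^{1/2-2/n}d\xi\wedge du\wedge dv\wedge d^{p-2}z$. The $d\xi$ part of $dZ^{-1}$ in (\ref{wave}) gives $-{\cal U}\epsilon_D$, and its $d\mu$ part gives the term of (\ref{KK}) containing $T'$. Using $M\cA'M=\nu mM^{1/2}JM^{1/2}-\frac12(\cA M+M\cA)$, we find that the remaining two-form in (\ref{wave}) is
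\begin{equation}
-d\mu^TM\cA'M\wedge d\mu+\tfrac12\,d\xi\wedge\mu^T(\cA-M^{-1}\cA M)\,d\mu\,.
\end{equation}
These two pieces give the terms of (\ref{KK}) containing $F_{(2)}=\cA'd\xi\wedge du$ and $[A,T]$ respectively. This proves the claim.

\subsection{Supersymmetry}

By section 3, the lift of (\ref{nonab}) preserves at least $16,12,10,10$ supercharges for $k=1,2,3,4$. These waves need not be of the form (\ref{strands}), so for $k\ge2$ we claim only the lower bound.

Suppose first that $[L,J]=0$, and let $L=\ell_j^2$ on the $j$th complex line. Set $\xi=r^2$ and gauge away the constant part of $A$. We obtain the waves of \cite{kerimo}, with $A^j=S_j\ell_j^2\,dx^+/(r^2+\ell_j^2)$ and
\begin{equation}
S_j\ell_j^2=\varphi_0-\nu m\,\ell_j^2\,.
\end{equation}
This is the general solution of the charge constraints found there in $D=5$ and $D=4$. The profile is the function $\frac12cz^2-f^2$ of that paper, with $c=-2m^2$ and $f^2=\varphi^2\Pi^{-1/2}$. Our counts reproduce its $D=4$ fractions $\frac12,\frac38,\frac5{16},\frac5{16}$.

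Nothing, however, requires $L$ to commute with $J$. If $[L,J]\neq0$ and $\varphi\not\equiv0$, then $[F_{(2)},T]\ne0$, as one sees in a basis in which $L$ is diagonal. The wave then lies outside the abelian truncations in every gauge. For $W=\R^n$ the matrix $L$ is arbitrary. Modulo $U(n/2)$ it has 12 parameters in $D=5$ and 20 in $D=4$, in place of the three and four $\ell_j$.

In $D=7$ we take $L={\rm diag}(\ell_1^2,\ell_1^2,\ell_2^2,\ell_2^2,\ell_0^2)$. This gives the wave of section 6 of \cite{kerimo} with profile $-m^2z^2-f^2$, where
\begin{equation}
S_j\ell_j^2=2m(\ell_0^2-\ell_j^2)\,,\qquad f=-\frac{2m\,(r^2+\ell_0^2)^{3/4}}{\sqrt{(r^2+\ell_1^2)(r^2+\ell_2^2)}}\,.
\end{equation}
It preserves at least $\frac38$ of the supersymmetry, and $\frac12$ if $\ell_2=\ell_0\ne\ell_1$.

Since this contradicts \cite{kerimo}, we also check it in the seven-dimensional Killing spinor equations given there, in the notation of that paper. We impose $\Gamma_{12}\epsilon=\Gamma_{34}\epsilon={\rm i}\epsilon$ and $(\Gamma_r+1)\epsilon={\rm i}f\,\Gamma_-\epsilon$. Both dilatino equations then hold. The others become $\del_-\epsilon=0$ and
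\begin{align}
&\big[\del_+-\tfrac m2({\rm i}\Gamma_+-f)\Gamma_-+\tfrac{m^2}2\slashed z\,\Gamma_-\big]\epsilon=0\,,\qquad\big[\del_a-\tfrac{{\rm i}m}2\Gamma_a\Gamma_-\big]\epsilon=0\,,\nonumber\\
&\big[\del_r-\tfrac{\rm i}2(\del_rf)\,\Gamma_-\big]\big(\Pi^{-1/40}\epsilon\big)=0\,.
\end{align}
For any constant $\epsilon_0$ with $\Gamma_r\epsilon_0=-\epsilon_0$ and $\Gamma_{12}\epsilon_0=\Gamma_{34}\epsilon_0={\rm i}\epsilon_0$, they are solved by
\begin{equation}
\epsilon=\Pi^{1/40}\big[1+\tfrac{\rm i}2(m\slashed z+f)\Gamma_-\big]\,e^{\frac{\rm i}2mx^+\Gamma_+\Gamma_-}\epsilon_0\,.
\end{equation}
The condition $\Gamma_-\epsilon_0=0$ is not needed, so there are supernumerary Killing spinors.

\section{Branes in the maximally supersymmetric pp-waves}

Equations (\ref{Psi}) are linear, so we may add a constant to $Z$. Take $k=1$, write $y=(y_\parallel,y_\perp)$ with $y_\parallel=(y_1,y_2)$, and choose any finite set of centres $y_s$ in the plane $y_\perp=0$. Then (\ref{Psi}) is solved by
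\begin{equation}
Z=1+\sum_s\frac{Q_s}{|y-y_s|^{q}}\,,\qquad\Psi=\frac m2\big(\nu y_\perp^2-y_\parallel^2\big)-\frac{\nu m}{q-2}\sum_s\frac{Q_s}{|y-y_s|^{q-2}}\,.\label{local}
\end{equation}
When all $Q_s$ vanish, (\ref{wave}) reduces to
\begin{align}
ds^2&=2du\,dv-m^2\big(z^2+y_\parallel^2+\nu^2y_\perp^2\big)du^2+dz^2+(dy-mJy\,du)^2\,,\nonumber\\
F&=pm\;du\wedge dy_1\wedge dy_2\wedge d^{p-2}z\,.
\end{align}
The rotation $y\to e^{mJu}y$ turns the last term of the metric into $dy^2$. For D3 we get eight equal masses, which is the maximally supersymmetric IIB wave \cite{bfhp}. For M2 and M5 we get three masses that are twice the other six, with the 4-form along the three heavy directions. This is the Kowalski-Glikman wave \cite{kg}.

For $Q_s>0$ the solution approaches these waves at large $|y|$. By section 3 and (\ref{bound}) it has exactly 16 supercharges. In the notation of \cite{probe,mr}, \emph{eqs.~(\ref{wave}) and (\ref{local}) describe fully localised half-supersymmetric $(+,-,2,0)$ D3-branes, $(+,-,1,0)$ M2-branes and $(+,-,0,4)$ M5-branes.}

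The smearing of the D3-brane in \cite{bmz} was forced by components $T_{uy}$ of the stress tensor, which the metric ansatz used there cannot support. Here they are balanced by the $du\,dy$ term proportional to $J\nabla\Psi$.

\end{document}
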